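\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\rk}{\mathop{\mathrm{rk}}}

\title{Surfing from Kummer surfaces to $\Z_3$-orbifold K3s:\\
generators and relations for the Mathieu group $M_{24}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

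\begin{abstract}
Symmetry surfing combines the symmetry groups of different K3 surfaces along paths in moduli space. For Kummer surfaces it yields the octad subgroup of $M_{24}$. Budzik, Taormina, Ungureanu, Wendland and Zadeh reached all of $M_{24}$ by adding the symmetries of $\Z_3$-orbifold K3s through an embedding chosen ad hoc. We remove this choice. The symmetry groups of $\Z_3$-orbifold K3s combine to $M_9$, which generates $M_{24}$ together with any octad group. Kummer surfaces and $\Z_3$-orbifold K3s are joined by families in which a full translation group persists. We then prove that surfing also supplies all relations. The abstract group generated by the symmetries of Niemeier-marked K3 surfaces, subject only to the relations that hold on a single surface and to identification along families, is $M_{24}$.
\end{abstract}

\section{Motivation and Summary of Results}

The elliptic genus of K3 decomposes into representations of the Mathieu group $M_{24}$ \cite{eot,ga}, although no K3 surface has this group as a symmetry group. By Mukai's theorem, a finite group of symplectic automorphisms is a subgroup of $M_{23}$ with at least five orbits on $24$ points \cite{mu,ko}. The symmetry surfing programme of Taormina and Wendland proposes that $M_{24}$ is assembled from such groups at different points of moduli space. Each group is transferred by a \textsc{marking} to the Niemeier lattice of type $A_1^{24}$, and markings are continued along paths. For Kummer surfaces this gives $(\Z_2)^4\rtimes A_7$ \cite{tw11} and then the octad group $(\Z_2)^4\rtimes A_8$ \cite{tw13}.

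The closest earlier work is \cite{btuwz}. It determines the symmetry groups of a one-parameter family of $\Z_3$-orbifold K3s and embeds them in $M_{12}\subset M_{24}$. Its Theorem 3.3.3 states that the image generates $M_{24}$ together with the octad group. The authors stress that their embedding is chosen ad hoc, and they leave a geometric justification open. The choice matters: we shall see that for other, equally valid markings the same symmetries lie inside the octad group.

There is a second gap, which no statement about generation can close. Suppose that the symmetry groups of various K3 surfaces act on a common space of states. For these actions to combine to an action of $M_{24}$, rather than of some infinite amalgam, the \emph{relations} of $M_{24}$ must also follow from geometry.

We close both gaps. Our results are as follows.
\begin{enumerate}
\item We determine the symmetry groups over the whole three-dimensional moduli space of $\Z_3$-orbifold K3s (proposition \ref{symm}). We mark all of these surfaces explicitly by the Niemeier lattice of type $A_1^{24}$, the one used for Kummer surfaces (proposition \ref{marking}).
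\item For \emph{every} marking, the symmetry groups of $\Z_3$-orbifold K3s combine to $M_9=(\Z_3)^2\rtimes Q_8$. This group generates $M_{24}$ together with \emph{every} octad group (theorem \ref{generation}).
\item Kummer surfaces and $\Z_3$-orbifold K3s are joined by families along which their translation groups persist. The families cross at a surface with Mukai's group $\mathfrak A_{4,4}$, and the crossing fixes the relative position of the two translation groups up to conjugacy. Moreover, any two marked K3 surfaces with non-trivial symmetry group are joined by surfing (theorem \ref{bridge}).
\item One Kummer surface and one $\Z_3$-orbifold K3, joined by a single family, already generate $M_{24}$. Two surfaces is the minimum (proposition \ref{two}).
\item Our main result is theorem \ref{relations}. Take the symmetries of marked K3 surfaces as generators. Impose only the relations that hold on a single surface, and identify two symmetries when a family carries one to the other. \emph{The resulting abstract group is $M_{24}$.} The same holds if one uses only Kummer surfaces and $\Z_3$-orbifold K3s.
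\end{enumerate}

As in \cite{tw11,tw13}, the Niemeier lattice is an input to the construction. Some such structure is needed: all symplectic involutions are deformation equivalent \cite{ni1}, so identifying symmetries without regard to markings would kill every Klein four-group. We do not construct the action on quarter BPS states, for which see \cite{twist,gkp} in the Kummer case.

Our lattice methods are those of Nikulin and Kondo \cite{ni2,ko}. The computer-aided classifications \cite{ha,ni3} cover the symmetry groups that occur below and their embeddings into Niemeier lattices, but we do not rely on them. Presenting a group through a simply connected complex is a classical technique \cite{ah,bh}. In particular, $M_{24}$ is known to be the universal completion of the amalgam of its octad, trio and sextet groups, see \cite{iv}. Those three groups are far too large to act symplectically on a K3 surface.

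Section \ref{sec2} treats symmetries and markings, and section \ref{sec3} treats surfing. Appendix \ref{appA} contains the facts and notation for $M_{24}$ that we use throughout, and a lemma on amalgams. Appendix \ref{appB} contains the lattice arguments.

\section{$\Z_3$-orbifold K3s and their markings}\label{sec2}

We first define markings for arbitrary K3 surfaces and recall the Kummer case. We then determine the symmetries of all $\Z_3$-orbifold K3s and construct their markings.

\subsection{Symmetries and markings}

Let $\Gamma$ be the K3 lattice, with intersection form $\langle\cdot,\cdot\rangle$. On $\Gamma$ we also use $(x,y):=-\langle x,y\rangle$. If a group $G$ acts on a lattice $L$, then $L^G$ is the invariant sublattice and $L_G$ is its orthogonal complement. The discriminant group of $L$ is $A_L$, and $\ell_p(L)$ is the minimal number of generators of its $p$-part.

By the Torelli theorem and the surjectivity of the period map \cite{hu}, a K3 surface with a possibly degenerate K\"ahler class is described by a pair $(\Sigma,\Delta)$. Here $\Sigma\subset\Gamma\otimes\R$ is the positive definite three-plane given by the holomorphic volume form and the K\"ahler class, and $\Delta$ is a system of simple roots for the $(-2)$-vectors of $\Sigma^\perp\cap\Gamma$. The \textsc{symmetry group} is the finite group
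\[
G=\{g\in O(\Gamma)\mid g_{|\Sigma}=\mathrm{id},\ g\Delta=\Delta\}.
\]
An isometry that fixes $\Sigma$ pointwise preserves $\Delta$ if and only if it fixes the sum of the positive roots. Hence
\begin{equation}\label{closed}
\text{every isometry of $\Gamma$ that is trivial on $\Gamma^G$ belongs to $G$.}
\end{equation}

Let $N$ be the Niemeier lattice of type $A_1^{24}$. Its simple roots $f_\omega$ are labelled by the $24$-element set $\Omega$ on which $M_{24}$ acts. With $f_S:=\sum_{\omega\in S}f_\omega$, it is generated by the $f_\omega$ and the vectors $\frac12f_C$ for Golay codewords $C\subset\Omega$.

\begin{Definition}
A \textsc{marking} of $(\Sigma,\Delta)$ is an isometric embedding $\iota\colon\Gamma_G(-1)\to N$, taken up to sign, for which there is a homomorphism $\rho\colon G\to M_{24}$ with
\[
\iota\circ g=\rho(g)\circ\iota\quad\text{for all }g\in G,\qquad \iota(\Gamma_G)=N_{\rho(G)}.
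\]
The homomorphism $\rho$ is injective and is determined by $\iota$. We call $\ol G:=\rho(G)$ the \textsc{marked group}. For a marked K3 surface $x$ we write $G_x$, $\ol G_x$, $\rho_x$.
\end{Definition}

A marking restricts to an isometry $\Gamma_H(-1)\cong N_{\rho(H)}$ for every subgroup $H\subset G$. Composing a marking with an element of $M_{24}$ gives another marking.

\begin{Lemma}\label{marked}
Let $\ol G$ be a marked group.
\begin{enumerate}
\item[(i)] $\ol G$ has at least five orbits on $\Omega$. Its elements have order at most $8$, and those of order $1,\ldots,8$ have $24,8,6,4,4,2,3,2$ fixed points, respectively.
\item[(ii)] $\ol G$ contains every $m\in M_{24}$ that maps each $\ol G$-orbit to itself.
\item[(iii)] $\ol G$ is generated by elements of orders $2$, $3$ and $4$.
\item[(iv)] Every subgroup of order $9$ in $\ol G$ is conjugate to the group $F$ of appendix \ref{hesse}.
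\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The number of orbits is $24-\rk\Gamma_G\geq5$. The number of fixed points of $\rho(g)$ is $2+\mathrm{tr}(g_{|\Gamma})$. The orders and these Lefschetz numbers are given in \cite{ni1,mu}.

(ii) Such an $m$ is trivial on $N^{\ol G}$, hence on the discriminant group of $N_{\ol G}$. So $\iota^{-1}m\iota$ extends by the identity on $\Gamma^G$ to an isometry of $\Gamma$, and \eqref{closed} applies.

(iii) An element of order $6$ is a product of two of its powers, of orders $2$ and $3$. An element $g$ of order $5$, $7$ or $8$ lies in a point stabilizer $M_{23}$. There it lies in a subgroup $D$ which is dihedral of order $10$, Frobenius of order $21$, or semidihedral of order $16$, respectively \cite{atlas}. The elements of $D$ have the numbers of fixed points listed in (i). By Burnside's lemma, $D$ and $\langle g\rangle$ both have $8$, $6$, $6$ orbits in the three cases. Hence $D\subset\ol G$ by (ii), and $D$ is generated by elements of order at most $4$.

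(iv) Such a subgroup $H$ has eight orbits by (i), so the corresponding invariant lattice in $\Gamma$ has rank $6$. Thus $\ell_3(N^H)\leq6$, and by \eqref{length} at most six orbits are non-trivial. The number of fixed points is then at least two and divisible by $3$. So $H$ is a Sylow $3$-subgroup of a three-point stabilizer $\PSL(3,4)$, as is $F$.
\end{proof}

Kummer surfaces always carry the K\"ahler class induced from the torus. By \cite[Thm.~3.3.7, Prop.~4.1.1]{tw11}, each of them has a marking that maps the translation group $(\Z_2)^4$ onto the pointwise stabilizer $V_O$ of an octad $O$. (The embeddings of \cite{tw11} are defined on a larger lattice, and we restrict them to $\Gamma_G$.) We call markings with this property \textsc{standard}. The standard markings with octad $O$ generate the octad group $\Stab(O)$ \cite{tw13}. The \textsc{tetrahedral} Kummer surface, obtained from the $D_4$ torus, has symmetry group $(\Z_2)^4\rtimes A_4$.

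\begin{Lemma}\label{tetra}
The marked groups of the standard markings of the tetrahedral Kummer surface are the groups $B(T,O)$ of appendix \ref{hesse}.
\end{Lemma}

\begin{proof}
The space $\Gamma^G\otimes\R$ is spanned by $\Sigma$ and the sum of the sixteen exceptional curves. So $\ol G$ has six orbits, five of which lie in $O$. The group $\ol G/V_O\cong A_4$ acts faithfully on $O$, so these five have lengths $1,1,1,1,4$. Thus $\ol G\subset B(T,O)$ for a tetrad $T\subset O$, and both groups have order $192$. Finally, $M_{24}$ is transitive on the pairs $T\subset O$.
\end{proof}

\subsection{Symmetries of all $\Z_3$-orbifold K3s}

We use the description of $\Gamma$ in \cite[Props.~2.3.3, 2.3.5, 2.3.6, Lemma~2.3.4]{btuwz}. The exceptional curves $E_t^{(1)},E_t^{(2)}$, $t\in\F_3^2$, span a root lattice $R$ of type $A_2^9$. For points $t$ and affine lines $L$ in $\F_3^2$ put
\[
\theta_t:=E_t^{(1)}+E_t^{(2)},\qquad\delta_t:=E_t^{(1)}-E_t^{(2)},\qquad
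\lambda_L:=\tfrac13\sum_{t\in L}\delta_t .
\]
The $\theta_t$ and $\delta_t$ are pairwise orthogonal, with $(\theta_t,\theta_t)=2$ and $(\delta_t,\delta_t)=6$.

The primitive closure $P$ of $R$ is generated by $R$ and the differences $\lambda_L-\lambda_{L'}$ for parallel lines, and all its roots lie in $R$. Its dual $P^*$ is generated by $R$ and the $\lambda_L$, and every non-zero $p\in P^*$ obeys $(p,p)\geq2$. The class of $\lambda_L$ in $A_P\cong(\Z_3)^3$ depends only on the direction $d$ of $L$. The four classes $\lambda_d$ satisfy the single relation $\sum_d\lambda_d=0$.

The lattice $K=P^\perp$ has a basis $\kappa_1,\ldots,\kappa_4$ with intersection matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}0&3\\3&0\end{smallmatrix}\right)$. The vectors
\[
k_1=\tfrac13(2\kappa_1-\kappa_2+\kappa_3+\kappa_4),\quad
k_2=\tfrac13(\kappa_3-\kappa_4),\quad
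k_3=\tfrac13(2\kappa_1-\kappa_2-\kappa_3-\kappa_4)
\]
give an orthogonal basis of $A_K$, with $\langle k_j,k_j\rangle\equiv-\frac23\bmod2\Z$. In $\Gamma$, the class $k_j$ is glued to $p_j=\lambda_d+\lambda_{\sigma_jd}$ for a suitable $d$. Here $\sigma_1,\sigma_2,\sigma_3$ are the three double transpositions of the four directions. We choose elements $b_j$ of order $4$ in $Q_8\subset\mathrm{SL}(2,3)$ that induce $\sigma_j$ and satisfy $b_1b_2b_3=1$.

The $\Z_3$-invariant flat metrics on the torus, up to scale, correspond to the positive definite three-planes $\Sigma\subset K\otimes\R$. We call all the resulting surfaces \textsc{$\Z_3$-orbifold K3s}. They form a hyperbolic three-space, in which those studied in \cite{btuwz} form a geodesic.

Suppose that $v\in K$ obeys $\langle v,v\rangle=-6$ and $\frac13v\in K^*$. Then $\frac13v\equiv\pm k_j\bmod K$ for some $j$, and we call $\Sigma=v^\perp$ \textsc{special of type $j$}. All three types occur, for instance for
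\[
v=2\kappa_1-\kappa_2+\kappa_3-2\kappa_4,\qquad v=\kappa_3-\kappa_4,\qquad v=2\kappa_1-\kappa_2-\kappa_3+2\kappa_4 .
\]
The second is the surface $(X,\omega)$ of \cite{btuwz}.

The group $\AGL(2,3)$ acts on $P$ by permuting the labels $t$, and $F\cong(\Z_3)^2$ denotes its translation subgroup. Let $\tau$ be the isometry of $P$ that fixes every $\theta_t$ and negates every $\delta_t$. The following extends \cite[Prop.~2.4.3, Rem.~2.4.4]{btuwz}.

\begin{Proposition}\label{symm}
A $\Z_3$-orbifold K3 that is not special has symmetry group $G_0=F\rtimes\{\pm1\}\subset\AGL(2,3)$, acting trivially on $K$. If $\Sigma=v^\perp$ is special of type $j$, then the symmetry group is $F\rtimes\langle\beta_j\rangle\cong(\Z_3)^2\rtimes\Z_4$, where $\beta_j$ acts as $\tau b_j$ on $P$ and as the reflection in $v$ on $K$.
\end{Proposition}

\begin{proof}
Let $k+p\in\Sigma^\perp\cap\Gamma$ be a root, with $k\in K^*$ and $p\in P^*$. Then $\langle k,k\rangle\leq0$. If $p\neq0$, then $\langle p,p\rangle\leq-2$, which forces $k=0$. The case $p=0$ is impossible, since all norms in $K$ are $0$ or $2$ modulo $6$. So $\Delta$ consists of the exceptional curves, and every symmetry preserves $P$ and $K$.

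An isometry of $P$ that preserves $\Delta$ is a signed permutation on the $\delta_t$. It preserves $P/R$, which is identified with the space of affine functions $c\colon\F_3^2\to\F_3$ by $c\mapsto\frac13\sum c(t)\delta_t$. The only such functions without zeros are $\pm1$, so all signs agree, and then the permutation is affine. Hence these isometries form the group $\AGL(2,3)\times\langle\tau\rangle$. It acts on $A_P$ through $S_4\times\{\pm1\}$, by permuting and negating the $\lambda_d$, with kernel $G_0$. So $G_0$ is the group of symmetries that are trivial on $K$.

Any other symmetry acts on $K$ as the reflection in the line orthogonal to $\Sigma$. This line is then spanned by a primitive $v\in K$ with $2\langle v,K\rangle\subset\langle v,v\rangle\Z$. Since $A_K$ has exponent $3$, we have $\langle v,K\rangle=\Z$ or $3\Z$. As $\langle v,v\rangle\neq-2$, it follows that $v^\perp$ is special, say of type $j$.

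Conversely, the reflection in such a $v$ preserves $K$. On $A_K$ it negates $k_j$ and fixes the other two generators. The map $\tau b_j$ sends $\lambda_d$ to $-\lambda_{\sigma_jd}$, so it negates $p_j$ and fixes the other two $p_i$. Thus the two maps glue to a symmetry $\beta_j$.
\end{proof}

\subsection{Marking $\Z_3$-orbifold K3s by the Niemeier lattice of type $A_1^{24}$}

The lattice $P(-1)$ has no primitive embedding in $N$ \cite[Prop.~3.1.4]{btuwz}, but $\Gamma_G(-1)$ does. To write one down we use the description
\[
\Omega=\{a,b,c\}\sqcup\F_3^2\sqcup\mathcal L
\]
of appendix \ref{hesse}, where $\mathcal L$ is the set of the twelve affine lines.

Let $v^\perp$ be special of type $j$. Choose the sign of $v$ and lines $L_1,L_2$ of directions $d_0$, $\sigma_jd_0$ such that $\frac13v+\lambda_{L_1}+\lambda_{L_2}\in\Gamma$. Let $\eps$ assign a sign to each direction, and thereby to each line, with $\eps\circ\sigma_j=-\eps$. Put
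\[
W_d:=\eps(d)\sum_{L\text{ of direction }d}f_L,\qquad W:=\sum_dW_d,\qquad
W':=W_{d_0}+W_{\sigma_jd_0},\qquad y_t:=\sum_{L\ni t}\eps(L)f_L .
\]

\begin{Proposition}\label{marking}
The linear map given by
\[
\iota(\theta_t)=f_t,\qquad\iota(\delta_t)=y_t-\tfrac12W,\qquad\iota(v)=W'-\tfrac12W
\]
restricts to a marking of $v^\perp$ with marked group $\ol G_j:=F\rtimes\langle b_j\rangle$. This group has orbits of lengths $1,1,1,6,6,9$, and it stabilizes exactly two octads. Each of them consists of an orbit of length $6$ and two of the points $a,b,c$.
\end{Proposition}

\begin{proof}
\emph{Isometry and equivariance.} We have $(y_t,y_t)=8$ and $(y_s,y_t)=2$ for $s\neq t$. Also $(y_t,W)=8$, $(y_t,W')=4$, $(W,W)=24$ and $(W',W')=(W',W)=12$. So $\iota$ is isometric on $(P\oplus\Z v)\otimes\Q$ with respect to $(\cdot,\cdot)$.

The map $\iota$ is clearly $G_0$-equivariant. The permutation $b_j$ sends $y_t$ to $-y_{b_jt}$ and negates $W$ and $W'$, so $\iota\circ\beta_j=b_j\circ\iota$. With $\theta:=\sum_t\theta_t$, the space $\Gamma_G\otimes\Q$ is the orthogonal complement of $\theta$ in $(P\oplus\Z v)\otimes\Q$. It has dimension $18$, so $\iota$ maps it onto $N_{\ol G_j}\otimes\Q$.

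\emph{Integrality.} Let $\eta:=\frac14W+\frac12(f_a+f_b+f_c)$. Since $\mathcal L$ is a codeword, $\frac12W\in N$ and $2\eta\in N$. We claim that
\begin{equation}\label{cong}
\iota(x)\equiv(x,\theta)\,\eta\mod N\qquad\text{for all }x\in\Gamma\cap\big((P\oplus\Z v)\otimes\Q\big).
\end{equation}
This lattice is generated by the exceptional curves, the differences $\lambda_L-\lambda_{L'}$ for parallel lines, and $\frac13v+\lambda_{L_1}+\lambda_{L_2}$.

The exceptional curves $\frac12(\theta_t\pm\delta_t)$ have scalar product $1$ with $\theta$. Their images $\frac12(f_t\pm y_t)\mp\frac14W$ are congruent to $\eta$, because the set $O_t$ of \eqref{tangent} is an octad. The other generators are orthogonal to $\theta$. For a line $L$ of direction $d$ we have $\sum_{t\in L}y_t=3\eps(L)f_L+W-W_d$, and hence
\[
\iota(\lambda_L)=\eps(L)f_L-\tfrac13W_d-\tfrac16W .
\]
So $\iota(\lambda_L-\lambda_{L'})\in N$ for parallel lines, and $\iota(\frac13v+\lambda_{L_1}+\lambda_{L_2})\equiv-\frac12W\equiv0$. This proves \eqref{cong}, and therefore $\iota(\Gamma_G)\subset N_{\ol G_j}$.

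\emph{Surjectivity.} A rational multiple of $\theta$ that lies in $P^*$ is an integral multiple. Hence $\Gamma^G=(K\cap v^\perp)\oplus\Z\theta$. Up to sign, both summands have discriminant $18$, so $\Gamma_G$ has discriminant $324$.

Let $m$ be the dimension of the space of $\ol G_j$-invariant codewords. The six orbit sums span a sublattice of $N^{\ol G_j}$ of index $2^m$ and discriminant $2^6\cdot324$. So $N_{\ol G_j}$ has discriminant $4^{3-m}\cdot324$, and $\iota(\Gamma_G)$ has index $2^{m-3}$ in it. On the other hand, an invariant codeword is determined by the non-trivial orbits it contains, since no codeword has weight $1$, $2$ or $3$. Thus $m\leq3$. We conclude that $m=3$ and $\iota(\Gamma_G)=N_{\ol G_j}$.

Since $m=3$, each orbit of length $6$ is completed to a codeword by a unique subset of $\{a,b,c\}$. This gives two invariant octads, and the orbit lengths allow no others.
\end{proof}

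\begin{Remark}\label{uniform}
The restriction of $\iota$ to $\Gamma_{G_0}=\Gamma_F$ depends only on $\eps$, and it marks all non-special $\Z_3$-orbifold K3s. Each $\eps$ with two signs of either kind is negated by two of the $\sigma_j$. So one marking of $\Gamma_F$ extends to the special surfaces of two types, whose marked groups generate $M_9=F\rtimes Q_8$.

No marking of $\Gamma_F$ extends to special surfaces of all three types. Indeed, $\beta_1\beta_2\beta_3$ acts on $\Gamma_F$ as the involution $\tau$, which commutes with $F$, whereas $F$ is its own centralizer in $M_{24}$. Markings must therefore be continued along paths. They cannot be fixed once and for all.
\end{Remark}

\section{Symmetry surfing and the Mathieu group $M_{24}$}\label{sec3}

We now let the surface vary. We first construct the families along which markings are continued. We then determine the subgroup of $M_{24}$ that surfing generates, and finally the relations that it imposes.

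\subsection{Families of marked K3 surfaces}

The paths of \cite{tw11,tw13} join two special Kummer surfaces through surfaces which have only the translational symmetries. We use the same notion for other common subgroups.

\begin{Definition}
Let $x=(\Sigma,\Delta,\iota)$ and $x'=(\Sigma',\Delta',\iota')$ be marked K3 surfaces, and let $H\neq1$ be a subgroup of $\ol G_x\cap\ol G_{x'}$. Regard $H$ as a subgroup of $G_x$, so that $\Gamma_H=\iota^{-1}(N_H)$. An \textsc{$H$-family} from $x$ to $x'$ consists of the following.
\begin{enumerate}
\item[(a)] An isometry $\varphi$ of $\Gamma$ that preserves the orientation of positive definite three-planes and obeys $\iota\circ\varphi=\pm\iota'$ on $\iota'^{-1}(N_H)$.
\item[(b)] Pairs $(\Sigma_s,\Delta_s)$, where $\Sigma_s$ is a continuous path from $\Sigma$ to $\varphi(\Sigma')$, such that for $0<s<1$ the symmetry group of $(\Sigma_s,\Delta_s)$ contains $H$ and has coinvariant lattice $\Gamma_H$.
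\end{enumerate}
We say that the family \textsc{carries} $\rho_x^{-1}(h)$ to $\rho_{x'}^{-1}(h)$ for $h\in H$.
\end{Definition}

By \eqref{closed}, the symmetry groups at interior points are subgroups of $G_x$. So $\iota_{|\Gamma_H}$ marks all interior points, and it extends to the given markings at both ends. Since a marking is a primitive embedding, it extends to a linear bijection $H^*(X,\Z)\to N$. Each half of a family therefore has an overarching map in the sense of \cite{tw13}, with $\Gamma_G$ in place of the larger lattice used there.

\begin{Proposition}\label{families}
Let $H\subset\ol G_x\cap\ol G_{x'}$ be cyclic of order $2$, $3$ or $4$, or of order $9$, or equal to $V_O$ or to one of the groups \eqref{48}. Then there is an $H$-family from $x$ to $x'$.
\end{Proposition}

\begin{proof}
The inverses of $\iota$ and $\iota'$ give two primitive embeddings of $N_H(-1)$ in $\Gamma$. By lemma \ref{marked} and proposition \ref{unique}, they differ by an isometry $\varphi$. One of $\pm\varphi$ preserves the orientation, which gives (a).

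Both $\Sigma$ and $\varphi(\Sigma')$ lie in the Grassmannian of positive definite three-planes in $\Gamma^H\otimes\R$, a symmetric space of non-compact type. For $y\in\Gamma\setminus\Gamma_H$, the planes orthogonal to $y$ form either the empty set or a closed totally geodesic submanifold of codimension $3$. There are countably many such $y$. Hence for almost every point of the Grassmannian, the geodesic segments from that point to $\Sigma$ and to $\varphi(\Sigma')$ avoid all these submanifolds, except possibly at $\Sigma$ and $\varphi(\Sigma')$.

Along the resulting path, $\Sigma_s^\perp\cap\Gamma=\Gamma_H$ for $0<s<1$. This lattice has no roots, because $N_H$ is orthogonal to $f_\Omega$. So $\Delta_s=\emptyset$, and (b) follows.
\end{proof}

\subsection{Surfing from Kummer surfaces to $\Z_3$-orbifold K3s}

We begin with the version of \cite[Thm.~3.3.3]{btuwz} that is independent of all choices.

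\begin{Theorem}\label{generation}
Let $x$ be a $\Z_3$-orbifold K3 with any marking, and let $\ol F\subset M_{24}$ be the image of its translation group.
\begin{enumerate}
\item[(i)] The marked groups of the $\Z_3$-orbifold K3s that are joined to $x$ by an $\ol F$-family generate a conjugate $M_9(\ol F)$ of $M_9$, which depends only on $\ol F$.
\item[(ii)] For every octad $O$, the group $M_9(\ol F)$ and the combined symmetry group $\Stab(O)$ of Kummer surfaces generate $M_{24}$.
\item[(iii)] If $x$ is special, then $\ol G_x$ and $\Stab(O)$ generate $M_{24}$ for $757$ of the $759$ octads. For the other two, $\ol G_x\subset\Stab(O)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By lemma \ref{marked}(iv) we may assume that $\ol F=F$. The marked groups in (i) then lie in the normalizer $\AGL(2,3)$ of $F$. By proposition \ref{symm}, each is $G_0$ or maps onto a cyclic subgroup of order $4$ in $\mathrm{GL}(2,3)$. These subgroups are the $\langle b_j\rangle$, so each marked group is $G_0$ or some $\ol G_j$. By propositions \ref{marking} and \ref{families}, all three $\ol G_j$ occur. They generate $M_9$, which proves (i).

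The orbits of $M_9$ have lengths $1,1,1,9,12$, so $M_9$ stabilizes no octad. As $\Stab(O)$ is maximal in $M_{24}$, this proves (ii). Together with proposition \ref{marking}, maximality also gives (iii).
\end{proof}

\begin{Remark}
The ad hoc embedding $\vartheta$ of \cite[Prop.~3.3.2]{btuwz} comes from a marking. The image of the translations under $\vartheta$ fixes three points, so it is conjugate to $F$. After conjugation in $M_{24}$, we may assume that $\vartheta$ agrees on translations with the homomorphism $\rho$ of proposition \ref{marking}. Then $\vartheta(\beta_2)\in Fb_2$, and all elements of this coset are conjugate under $F$. So $\vartheta$ is conjugate to $\rho$.
\end{Remark}

Next we connect the two kinds of orbifolds. A \textsc{translational family} is an $H$-family in which $H$ is some $V_O$ or a conjugate of $F$.

\begin{Theorem}\label{bridge}\leavevmode
\begin{enumerate}
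\item[(i)] Let $O$ be an octad and $\ol F$ a conjugate of $F$. A marked K3 surface whose marked group contains $V_O$ and $\ol F$ exists if and only if $\ol F\subset\Stab(O)$. Such pairs $(O,\ol F)$ form a single $M_{24}$-orbit. The symmetry group of the surface is Mukai's group $\mathfrak A_{4,4}$ of order $288$.
\item[(ii)] Consider all Kummer surfaces with all standard markings, and all $\Z_3$-orbifold K3s with all markings. Any two of them are joined by a chain of translational families.
\item[(iii)] Any two marked K3 surfaces with non-trivial symmetry groups are joined by a chain of families.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $\ol G$ be a marked group containing $V_O$ and $\ol F$, and suppose that it moves $O$ to $O'\neq O$. Then it contains $V_{O'}$, so it has an orbit of length at least $24-|O\cap O'|\geq20$. Having at least five orbits, it fixes four points. Its order then divides $960$, which is not divisible by $9$. This contradiction shows that $\ol G\subset\Stab(O)$.

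If $\ol F\subset\Stab(O)$, then $\ol F$ is a Sylow $3$-subgroup of $\Stab(O)$. So such pairs form at most one orbit, and they exist by proposition \ref{marking}. The group $A:=V_O\ol F$ has orbits of lengths $1,1,3,3,16$. By lemma \ref{marked}(i) and (ii), a marked group containing $A$ is the group of all elements that preserve each of these orbits. This is the extension of $V_O$ by $(S_3\times S_3)\cap A_8$, that is, $\mathfrak A_{4,4}$.

To construct the surface, use lemma \ref{e8} to embed $N_A(-1)$ primitively in $\Gamma$. Let $\Sigma$ be the real span of the orthogonal complement, so that $\Delta=\emptyset$. The symmetry group consists of the isometries of $N_A$ that are trivial on its discriminant group, and it contains $A$. Each such isometry extends to $N$ by the identity on $N^A$. The extension fixes $f_\Omega$, so it permutes the $f_\omega$ and lies in $M_{24}$. Thus the inclusion $N_A\subset N$ is a marking.

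(ii) Form the bipartite graph whose vertices are the octads and the conjugates of $F$, with an edge whenever $\ol F\subset\Stab(O)$. The connected component of such an edge is invariant under $\Stab(O)$ and $M_9(\ol F)$, hence under $M_{24}$ by theorem \ref{generation}(ii). So the graph is connected. Each edge is realized by a surface as in (i). By proposition \ref{families}, two surfaces whose marked groups contain the same $V_O$, or the same $\ol F$, are joined by a translational family. The claim follows.

(iii) By lemma \ref{marked}, a non-trivial marked group contains an element $g$ of order $2$, $3$ or $4$, and $g$ fixes at least four points. By \eqref{inB}, $g$ lies in some $B(T,O)$. Lemma \ref{tetra} and proposition \ref{families} give a $\langle g\rangle$-family to the tetrahedral Kummer surface with a standard marking. Now apply (ii).
\end{proof}

So the $\Z_3$-orbifold K3s move the octad of the Kummer construction. One leaves the Kummer locus along a $V_O$-family, crosses to an $\ol F$-family, and returns at a different octad. If families with less symmetry are allowed, then one step is enough to generate $M_{24}$.

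\begin{Proposition}\label{two}
There are a standard marking of the tetrahedral Kummer surface and a marking of any given special $\Z_3$-orbifold K3 which are joined by a single family, and whose two marked groups generate $M_{24}$.
\end{Proposition}

\begin{proof}
Let $O_0$ be the octad \eqref{tangent} for $t=0$, and let $T\subset O_0$ be the set of the four lines through $0$. Use markings with marked groups $B(T,O_0)$ and $\ol G_j$. The involution $-1\in\ol G_j$ fixes $O_0$ pointwise, so it lies in $V_{O_0}\subset B(T,O_0)$. Proposition \ref{families} gives the family.

Let $J$ be the group generated by the two marked groups. The group $B(T,O_0)$ is transitive on $\{a,b,c,0\}$ and on $\Omega\setminus O_0$, and the latter set meets all three non-trivial orbits of $\ol G_j$. So $J$ is transitive.

Consider a system of blocks for $J$ of size $n<24$. A block that meets $O_0$ is invariant under $V_{O_0}$. If it also met the complement of $O_0$, it would have more than $16$ points. So $O_0$ is a union of blocks, and $n$ divides $8$. The blocks through $a,b,c$ are $\ol G_j$-invariant subsets of $O_0$, so they lie in $\{a,b,c\}$, and $n$ divides $3$. Thus $J$ is primitive. The only primitive maximal subgroup of $M_{24}$ is $\PSL(2,23)$ \cite{atlas}, whose order is not divisible by $9$. Hence $J=M_{24}$.
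\end{proof}

\subsection{Symmetry surfing yields the relations of $M_{24}$}

Let $\mathcal C$ be a collection of marked K3 surfaces. Its \textsc{surfing group} $\mathcal S(\mathcal C)$ is the free product of the symmetry groups $G_x$, $x\in\mathcal C$, modulo the relations
\[
g=g'\qquad\text{whenever a family from $x$ to $x'$ carries $g\in G_x$ to $g'\in G_{x'}$.}
\]
No relation is imposed on products of symmetries of different surfaces, beyond those that follow from these identifications. The homomorphisms $\rho_x$ combine to a homomorphism $\pi\colon\mathcal S(\mathcal C)\to M_{24}$.

\begin{Theorem}\label{relations}
If $\mathcal C$ contains the tetrahedral Kummer surface with all its standard markings, then
\[
\pi\colon\mathcal S(\mathcal C)\longrightarrow M_{24}
\]
is an isomorphism. In particular, this holds for the collection of Kummer surfaces and $\Z_3$-orbifold K3s in theorem \ref{bridge}(ii). It also holds for the collection of all marked K3 surfaces that can be reached by surfing from any single marked K3 surface with non-trivial symmetry group.
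\end{Theorem}

\begin{proof}
The last claim follows from the first and theorem \ref{bridge}(iii). Write $\mathcal S=\mathcal S(\mathcal C)$. For each pair $T\subset O$, lemma \ref{tetra} provides a member of $\mathcal C$ with marked group $B(T,O)$. This gives a homomorphism $\phi_{T,O}\colon B(T,O)\to\mathcal S$ such that $\pi\circ\phi_{T,O}$ is the inclusion. Proposition \ref{families}, applied to the groups \eqref{48}, shows that
\begin{align}
\phi_{T,O}&=\phi_{T,O'}&&\text{on }B(T,O)\cap B(T,O'),\label{rel1}\\
\phi_{T,O}&=\phi_{T',O}&&\text{on }M(T\cup T'),\text{ if }|T\cup T'|=5.\label{rel2}
\end{align}
Here $M(S)$ is the pointwise stabilizer of $S\subset\Omega$. By descending induction on $|S|\leq5$, we construct homomorphisms $\phi_S\colon M(S)\to\mathcal S$ such that $\phi_S$ restricts to $\phi_{S'}$ whenever $S\subset S'$.

If $|S|=5$, let $O$ be the octad containing $S$. Define $\phi_S$ as the restriction of $\phi_{T,O}$ for a tetrad $T\subset S$. By \eqref{rel2} it is independent of $T$.

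If $S=T$ is a tetrad, then $M(T)$ acts $3$-transitively on the five octads containing $T$, with stabilizers $B(T,O)$. By \eqref{rel1} and lemma \ref{amalgam}, the $\phi_{T,O}$ extend to a homomorphism $\phi_T$. It restricts to $\phi_{S'}$ for every five-element set $S'\supset T$.

If $|S|\leq3$, then $M(S)$ acts on $\Omega\setminus S$ with stabilizers $M(S\cup\{p\})$. The homomorphisms $\phi_{S\cup\{p\}}$ and $\phi_{S\cup\{q\}}$ agree on the intersection of their domains, because both restrict to $\phi_{S\cup\{p,q\}}$. For $|S|=3$ the action is that of $\PSL(3,4)$ on the projective plane over $\F_4$, and for $|S|\leq2$ it is $3$-transitive. In both cases lemma \ref{amalgam} yields $\phi_S$.

We obtain $\phi:=\phi_\emptyset\colon M_{24}\to\mathcal S$, which extends every $\phi_{T,O}$. The uniqueness statement of lemma \ref{amalgam}, applied at each step, gives $\pi\circ\phi=\mathrm{id}$.

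It remains to show that $\phi$ is onto. Let $x\in\mathcal C$, and let $g\in G_x$ have order $2$, $3$ or $4$. By lemma \ref{marked}(i) and \eqref{inB}, $\rho_x(g)$ lies in some $B(T,O)$. Proposition \ref{families}, applied to $\langle\rho_x(g)\rangle$, shows that $g=\phi_{T,O}(\rho_x(g))$ in $\mathcal S$. By lemma \ref{marked}(iii), such elements $g$ generate $\mathcal S$. So $\phi$ is onto, and it is inverse to $\pi$.
\end{proof}

\begin{Corollary}
Let $\mathcal C$ be as in theorem \ref{relations}. Suppose that all the groups $G_x$, $x\in\mathcal C$, act on one vector space, and that any two symmetries which are carried to one another by a family act by the same operator. Then there is a unique representation of $M_{24}$ on this space that induces all these actions through the $\rho_x$.\qed
\end{Corollary}

Thus an action of $M_{24}$ on a space of BPS states can be established by checks that each involve only one surface or one family.

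\appendix

\section{The Mathieu group $M_{24}$}\label{appA}

\subsection{Octads, stabilizers and the affine plane $\F_3^2$}\label{hesse}

The facts in this subsection are classical, see \cite[Chs.~10, 11]{cs} and \cite{atlas}. The group $M_{24}$ is $5$-transitive on $\Omega$, and any five points lie in a unique octad. We write $M(S)$ for the pointwise stabilizer of $S\subset\Omega$. For an octad $O$, the group $V_O:=M(O)\cong(\Z_2)^4$ is regular on $\Omega\setminus O$. The setwise stabilizer $\Stab(O)\cong V_O\rtimes A_8$ is a maximal subgroup, and it acts on $O$ as $A_8$.

If $|S|=3$, the octads containing $S$ make $\Omega\setminus S$ a projective plane over $\F_4$. Then $M(S)=\PSL(3,4)$, and the setwise stabilizer of $S$ is $\mathrm{P\Gamma L}(3,4)$. For a tetrad $T$, that is, a four-element set, $M(T)$ has order $960$ and permutes the five octads containing $T$ as $A_5$. So for $T\subset O$ the group
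\[
B(T,O):=M(T)\cap\Stab(O)
\]
has order $192$. An element of order at most $3$ in $A_5$ has a fixed point, so
\begin{equation}\label{inB}
\text{every element of order $2$, $3$ or $4$ that fixes four points lies in some $B(T,O)$.}
\end{equation}
We need two kinds of groups of order $48$:
\begin{equation}\label{48}
\begin{array}{ll}
M(S),\ |S|=5,&\text{with orbit lengths }1,1,1,1,1,3,16;\\[2pt]
B(T,O)\cap B(T,O'),\ O\neq O',&\text{with orbit lengths }1,1,1,1,4,4,12.
\end{array}
\end{equation}

Now fix $S=\{a,b,c\}$ and a non-degenerate Hermitian form on $\F_4^3$. The nine isotropic points and their secants form an affine plane $\F_3^2$. Polarity identifies the twelve other points with the set $\mathcal L$ of affine lines. Thus $\Omega=\{a,b,c\}\sqcup\F_3^2\sqcup\mathcal L$. The tangent at $t$ gives the octad
\begin{equation}\label{tangent}
O_t=\{a,b,c,t\}\cup\{L\in\mathcal L\mid t\in L\}.
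\end{equation}
The secant along $L$ gives the octad formed by $a,b,c$, the three points of $L$, and the two lines parallel to $L$. The sum of these octads over a parallel class is $\{a,b,c\}\cup\F_3^2$. Hence its complement $\mathcal L$ is a codeword.

The stabilizer of $\F_3^2$ in $\mathrm{P\Gamma L}(3,4)$ is $\mathrm{P\Gamma U}(3,2)\cong\AGL(2,3)$, acting naturally on points and lines. Its translation subgroup $F$ has orbit lengths $1,1,1,3,3,3,3,9$, and it is a Sylow $3$-subgroup of $M(\{a,b,c\})$. The normalizer of $F$ in $M_{24}$ preserves the fixed points and the orbit of length $9$, so it is $\AGL(2,3)$. In particular, $F$ is its own centralizer. The subgroup of $\AGL(2,3)$ that fixes $a,b,c$ is $M_9=F\rtimes Q_8$, with orbit lengths $1,1,1,9,12$.

\subsection{Extending homomorphisms from point stabilizers}

A \textsc{linear space} is a set of points with distinguished subsets, called lines, such that two distinct points $p,q$ lie on a unique line $pq$, and every line has at least two points.

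\begin{Lemma}\label{amalgam}
Let a group $G$ act on a linear space, not necessarily faithfully. Assume the following.
\begin{enumerate}
\item[(a)] Every point lies on at least three lines.
\item[(b)] Four lines of the form $p_1p_2$, $p_2p_3$, $p_3p_4$, $p_4p_1$ never cover all points.
\item[(c)] $G$ is transitive on ordered triples of non-collinear points.
\end{enumerate}
Then homomorphisms $\phi_p\colon G_p\to J$ from the point stabilizers to a group $J$, which agree on all intersections $G_p\cap G_q$, extend uniquely to a homomorphism $G\to J$.

The hypotheses hold for every $3$-transitive action on at least five points, with lines of size two. They also hold for $\PSL(3,4)$ acting on the projective plane over $\F_4$.
\end{Lemma}

For lines of size two, the complex in the proof is a chessboard complex, whose simple connectivity is known \cite{blvz}.

\begin{proof}
In the $3$-transitive case the hypotheses are clear. In the projective plane, four lines cover at most $20$ of the $21$ points, and every basis can be rescaled to have determinant $1$.

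Let $Y$ be the two-dimensional complex with vertices $(i,p)$, where $i\in\{1,2,3\}$ is a colour and $p$ is a point. Two vertices span an edge if their colours differ and their points differ. Three vertices span a triangle if their colours differ and their points are non-collinear. The complex is connected, and by (c) a triangle is a strict fundamental domain for $G$.

We show that $Y$ is simply connected. The link of $(3,p)$ consists of the vertices $(1,q)$ and $(2,r)$ with $q,r\neq p$, joined whenever $pq\neq pr$. It is connected by (a). So every edge loop is homotopic to a loop in the colours $1$ and $2$. By (b), every closed walk of length four in these colours is contracted by coning it off with a vertex of colour $3$.

Let $v_0,\ldots,v_4$ be consecutive vertices of a longer loop, with $v_0$ of colour $1$. By (a) there are at least four points, so some vertex $w$ of colour $2$ is adjacent to $v_0$, $v_2$ and $v_4$. The walks $v_0v_1v_2wv_0$ and $v_2v_3v_4wv_2$ are contractible. So we may replace $v_0v_1v_2v_3v_4$ by $v_0wv_4$. By induction on the length, every loop is contractible.

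A group that acts on a simply connected complex, with a simplex as strict fundamental domain, is the direct limit of the stabilizers of the faces of that simplex \cite[Cor.~II.12.21]{bh}. Hence for non-collinear points $p_1,p_2,p_3$, the three $\phi_{p_i}$ extend uniquely to a homomorphism $\phi\colon G\to J$.

Any other point $q$ is non-collinear with two of these, say $p_1$ and $p_2$. The extension obtained from $p_1,p_2,q$ agrees with $\phi$ on $G_{p_1}$ and $G_{p_2}$. These are distinct maximal subgroups, since $G$ is $2$-transitive, so they generate $G$. Therefore $\phi$ extends $\phi_q$ as well.
\end{proof}

\section{Lattices}\label{appB}

\subsection{Uniqueness of embeddings in the K3 lattice}

Let $H\subset M_{24}$ have $k$ orbits. The lattice $N^H$ is generated by the orbit sums $f_S$ and the vectors $\frac12f_C$ for $H$-invariant codewords $C$. Its dual is the orthogonal projection of $N$, so $|H|$ annihilates its discriminant group. For odd $p$, the orbit sums form an orthogonal basis over $\Z_p$. Hence
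\begin{equation}\label{length}
\ell_p(N^H)=\#\{\text{orbits whose length is divisible by }p\}\qquad(p\text{ odd}).
\end{equation}

We use the following result of Nikulin \cite[Thm.~1.14.2]{ni2}. Let $\Lambda$ be an even indefinite lattice with $\rk\Lambda\geq\ell_p(\Lambda)+2$ for all odd $p$. Assume that $\rk\Lambda>\ell_2(\Lambda)$, or that the discriminant form has an orthogonal summand $(\Z_2)^2$ on which all non-zero values are $1\bmod2\Z$. Then $\Lambda$ is determined by its signature and discriminant form, and every isometry of $A_\Lambda$ lifts to $\Lambda$.

\begin{Proposition}\label{unique}
Let $H\subset M_{24}$ be a cyclic group of order $2$, $3$ or $4$ that fixes at least four points, or a group $V_O$, or one of the groups \eqref{48}, or a conjugate of $F$. Then any two primitive embeddings of $N_H(-1)$ in $\Gamma$ differ by an isometry of $\Gamma$.
\end{Proposition}

\begin{proof}
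Let $\Lambda$ and $\Lambda'$ be the two orthogonal complements. They have signature $(3,k-5)$, and their discriminant forms are opposite to that of $N^H$. The two gluings define an isometry $\gamma\colon A_\Lambda\to A_{\Lambda'}$. It suffices to lift $\gamma$ to an isometry $\Lambda\to\Lambda'$. Only the primes $2$ and $3$ divide the discriminant, and \eqref{length} gives
\[
\begin{array}{c|cccccc}
H&\Z_2&\Z_3&\Z_4&V_O&\text{order }48&F\\\hline
\rk\Lambda&14&10&8&7&5&6\\
\ell_3(\Lambda)&0&6&0&0&1&5
\end{array}
\]
So Nikulin's condition at odd primes holds except for $F$. We check the condition at $2$.

For $\Z_2$ we have $\ell_2\leq\rk N_H=8$, and for $\Z_3$ we have $\ell_2=0$. The elements of order $4$ with fixed points form one class in $M_{24}$, so for $\Z_4$ we may take $H=\langle b_j\rangle$. Then $N^H$ contains $N^{\ol G_j}$, which has rank $6$ and discriminant $4\cdot81$ by the proof of proposition \ref{marking}. The bilinear form modulo $2$ thus has rank at least $4$ on $N^{\ol G_j}$, and hence on $N^H$. So $\ell_2\leq10-4=6$.

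For $V_O$ and the groups \eqref{48}, every invariant codeword contains all fixed points of $H$ or none. For $V_O$ and $M(S)$, this is because the only invariant codewords are $\emptyset$, $\Omega$, one octad and its complement. For the remaining group, it is because all weights are divisible by $4$. Take three fixed points $1,2,3$. Then $\frac12(f_1+f_2)$ and $\frac12(f_2+f_3)$ lie in $(N^H)^*$. They have norm $1$ and scalar product $\frac12$, so they span the required summand.

For $H=F$ we use the usual spinor norm argument. By \cite[Cor.~1.9.4, Thm.~1.9.5]{ni2}, we may regard $\Lambda'$ as a lattice in $V=\Lambda\otimes\Q$ and choose $\varphi_p\in O(V\otimes\Q_p)$ with $\varphi_p\Lambda_p=\Lambda'_p$, such that $\varphi_3$ induces $\gamma$ and $\varphi_p=1$ for almost all $p$.

For $p\neq3$, the lattice $\Lambda_p$ is even and unimodular, so it contains a hyperbolic plane. Composing with isometries of $\Lambda_p$, we can therefore change the determinant of $\varphi_p$, and we can multiply its spinor norm by any unit. Since $\ell_3<6$, the lattice $\Lambda_3$ contains a vector of unit norm, and the reflection in it is trivial on $A_\Lambda$. So we may assume that $\det\varphi_p=1$ for all $p$.

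Choose $r\in\Q^*$ whose product with the spinor norm of each $\varphi_p$ is a unit modulo squares. As $-1$ is not a square in $\Q_3$, we can choose the sign of $r$ so that this product is a square for $p=3$. Since $V$ is indefinite, $r$ is the spinor norm of some $\psi\in SO(V)$ \cite[101:8]{om}. Replace $\Lambda'$ by $\psi\Lambda'$ and $\varphi_p$ by $\psi\varphi_p$, and correct $\varphi_p$ at the primes $p\neq3$. Then all $\varphi_p$ have trivial spinor norm.

Strong approximation \cite[104:4]{om} now gives $\varphi\in SO(V)$ such that $\varphi^{-1}\varphi_p$ preserves $\Lambda_p$ for all $p$ and is trivial on $A_\Lambda$ for $p=3$. This $\varphi$ maps $\Lambda$ to $\Lambda'$ and induces $\gamma$.
\end{proof}

\subsection{The lattice of the crossing surface}

The following is an explicit form of one case of Mukai's appendix to \cite{ko}.

\begin{Lemma}\label{e8}
Let $A\subset\Stab(O)$ have orbits of lengths $1,1,3,3,16$. Then $N_A(-1)$ embeds primitively in $\Gamma$.
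\end{Lemma}

\begin{proof}
The invariant codewords are $\emptyset$, $O$ and their complements. So $N^A$ is generated by pairwise orthogonal vectors $u_1,u_2,w_1,w_2,z$ of norms $2,2,6,6,8$, together with $\frac12(u_1+u_2+w_1+w_2)$.

Realize the $E_8$ lattice as the vectors of $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum, and let $e_1,\ldots,e_8$ be the standard basis. The vectors $e_1$, $e_2$ and
\[
r=e_3+e_4+e_5,\qquad s=e_3-e_4+e_6,\qquad z'=e_3-e_5-e_6+2e_7+e_8
\]
are pairwise orthogonal. The assignment $u_{1,2}\mapsto e_1\pm e_2$, $w_{1,2}\mapsto r\pm s$, $z\mapsto z'$ maps $N^A$ isometrically onto
\[
\{x_1e_1+x_2e_2+x_3r+x_4s+x_5z'\mid x_i\in\Z,\ x_1+x_2+x_3+x_4\in2\Z\}.
\]
This sublattice is primitive. Indeed, a vector of $E_8$ in its rational span has seventh coordinate twice the eighth, so it lies in $\Z^8$. Its coordinates $1,2,8,5,6$ then show that all $x_i$ are integers, and the coordinate sum gives the parity condition.

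The orthogonal complement $\Lambda$ of this sublattice in $E_8$ is positive definite of rank $3$, with the same discriminant form as $N_A$. Gluing $\Lambda$ to $N_A(-1)$ gives an even unimodular lattice of signature $(3,19)$, which is $\Gamma$.
\end{proof}

\end{document}
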